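\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\triangleright}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hp}{\mathsf p}
\newcommand{\hq}{\mathsf q}
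\newcommand{\hr}{\mathsf r}

\begin{document}

\title[Formal integration without an invariant filtration]{Formal integration of Rota-Baxter Lie algebras without an invariant filtration and the optimal degree of the Magnus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, first we show that continuous Rota-Baxter operators on a pronilpotent Lie algebra correspond bijectively to continuous Rota-Baxter operators on its Baker-Campbell-Hausdorff group. No filtration has to be preserved, and finite $p$-groups of class less than $p$ are included. Then we prove that on a nilpotent Lie algebra of class $c$ in characteristic zero, the post-Lie Magnus expansion of every Rota-Baxter operator terminates, and we find the optimal degree. It is $(2c-3)2^{c-2}+1$ for even $c\ge4$, and $(c-1)2^{c-1}+1$ for all other $c$. Finally we show that neither continuity nor completeness can be omitted. In particular, all Rota-Baxter operators on all complete Lie algebras of a variety are integrable if and only if the variety is nilpotent.
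\end{abstract}

\keywords{Rota-Baxter Lie algebra, Rota-Baxter group, formal integration, Lazard correspondence, Magnus expansion}
\subjclass[2020]{17B38, 17B30, 17D25, 20F18, 22E60}

\maketitle
\tableofcontents

\section{Introduction}

Rota-Baxter operators go back to the work of Baxter \cite{Bax} in probability. On a Lie algebra, the operators of weight $1$ encode the modified Yang-Baxter equation and the factorization method of Semenov-Tian-Shansky \cite{STS}, and each of them defines a post-Lie algebra \cite{BGN}. Their analogues on groups were defined by Guo, Lang and Sheng \cite{GLS} and are closely tied to post-groups and skew braces \cite{BGST}.

A smooth Rota-Baxter operator on a Lie group can be differentiated. Integration is always possible locally \cite{JSZ1}, but globally it already fails in dimension two \cite{JSZ2}. For connected algebraic groups, Bai, Guo and Wang \cite{BGW} gave an integrability criterion in terms of the coordinate ring. The formal theory is due to Goncharov, Kolesnikov, Sheng and Tang \cite{GKST}. They start with a filtered Lie algebra $(\g,\cF_\bullet\g)$ in characteristic zero and a Rota-Baxter operator $R$ such that
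\begin{equation}\label{eq:pres}
R(\cF_n\g)\subset\cF_n\g,\quad\forall n\ge1.
\end{equation}
Their main theorem \cite[Theorem 4.12]{GKST} says that $\fR=\log\circ\,\widehat\cR\circ\exp$ is a Rota-Baxter operator on the Baker-Campbell-Hausdorff (BCH) group $(\widehat\g,*)$, where $\cR$ is the extension of $R$ to $U(\g)$. They also show that $\fR=\widehat R\circ\Omega$, where $\Omega=\sum_n\Omega_n$ is the post-Lie Magnus expansion. Condition \eqref{eq:pres} is a real restriction: there is an operator on a six-dimensional nilpotent Lie algebra which preserves no separated filtration (Example \ref{ex:n4}).

In this paper, we remove condition \eqref{eq:pres}. We prove that $\cR$ is continuous exactly when $R$ is continuous, and that both formulas for $\fR$ remain valid in this case (Theorem \ref{thm:hopf}). Moreover, on any pronilpotent Lie algebra, in characteristic zero or in the range of the Lazard correspondence, formal integration is a bijection (Theorem \ref{thm:main}). It is obtained by identifying the graphs of the two operators inside $\g\oplus\g$:
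\[
{\text{continuous RB operator}\atop R\text{ on }\g}
\ \longleftrightarrow\
{\text{closed subalgebra}\atop\Gamma(R)}
\ =\
{\text{closed subgroup}\atop\Gamma(\fR)}
\ \longleftrightarrow\
{\text{continuous RB operator}\atop\fR\text{ on }(\g,*)}
\]
In particular, every Rota-Baxter operator on a nilpotent Lie algebra of class $c$ in characteristic zero is integrable. If $R$ preserves the lower central series, then $\Omega_n=0$ for $n>c$. For an arbitrary $R$, we show that $\Omega_n=0$ for $n>d(c)$, where
\begin{equation}\label{eq:d}
d(c)=\begin{cases}(c-1)2^{c-1}+1,& c\text{ odd or }c=2,\\ (2c-3)2^{c-2}+1,& c\text{ even},\ c\ge4.\end{cases}
\end{equation}
This bound is attained by $\fR$ for every $c$ (Theorem \ref{thm:degree}). Its first values are $1,3,9,21,65,145$. One may then ask for an integration theorem with no topological hypothesis. We show that it is false in two ways: for discontinuous operators on complete Lie algebras in every non-nilpotent variety (Theorem \ref{thm:variety}), and for graded operators on locally nilpotent Lie algebras (Theorem \ref{thm:locnil}).

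Besides \cite{GKST}, the closest earlier work is the Lazard correspondence of Trappeniers \cite{Tr} between post-Lie rings and skew braces. It applies to the product $x\tr y=[R(x),y]$, which determines $R$ only modulo the center. The bijectivity of the map $W$ in Proposition \ref{pro:W} is a variant of his results, and for nilpotent $\g$ it can be deduced from them. The use of graphs comes from \cite{STS,JSZ1}. Under \eqref{eq:pres}, the inversion of $W$ is the BCH recursion of \cite{EGM}, which was identified with the post-Lie Magnus expansion in \cite{EMM,AEM}. Our product expansions are modeled on those of Fer and Zassenhaus (see \cite{EM} for the former). To our knowledge, the bijection for operators, the continuity of $\cR$, the value of $d(c)$ and the results of Section \ref{sec:non} are new.

The sections are arranged as follows. In Section \ref{sec:pre}, we collect what we need about pronilpotent Lie algebras and graphs. In Section \ref{sec:int}, we integrate continuous operators and prove the converse. In Section \ref{sec:deg}, we compute the optimal degree. In Section \ref{sec:non}, we construct non-integrable operators.

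We fix a field $\bk$ of characteristic zero. All Rota-Baxter operators have weight $1$.

\section{Preliminaries: pronilpotent Lie algebras and graphs}\label{sec:pre}

In this section, we review the BCH group of a pronilpotent Lie algebra and describe both kinds of Rota-Baxter operators by their graphs.

We write $\g^1=\g$ and $\g^{n+1}=[\g,\g^n]$, so that $\g$ has class at most $c$ when $\g^{c+1}=0$. Fix $\ell\in\{1,2,\dots,\infty\}$, and let $\Lambda\subset\mathbb Q$ be the subring generated by the inverses of the primes $p\le\ell$. Characteristic zero is the case $\ell=\infty$, $\Lambda=\mathbb Q$. The following is the correspondence of Malcev and Lazard.

\begin{pro}[{\cite{Laz}, \cite[Chapter 10]{Kh}}]\label{pro:ML}
The formula $x*y=\mathrm{BCH}(x,y)$ gives an isomorphism from the category of nilpotent Lie $\Lambda$-algebras of class at most $\ell$ to the category of nilpotent groups of class at most $\ell$ with unique $p$-th roots for all primes $p\le\ell$. The $n$-th power of $x$ is $nx$. A subset is a $\Lambda$-subalgebra if and only if it is a subgroup stable under $x\mapsto x/p$ for all primes $p\le\ell$. For $\ell=\infty$, the same holds with ``locally nilpotent'' in place of ``nilpotent''.
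\end{pro}

\begin{defi}
A {\bf pronilpotent Lie $\Lambda$-algebra} is a complete Hausdorff topological Lie $\Lambda$-algebra $\g$ with a base of neighborhoods of $0$ consisting of ideals $I$ such that $\g/I$ is nilpotent of class at most $\ell$. We call these ideals {\bf basic}. Over $\bk$, we take $\ell=\infty$ and require the basic ideals to be $\bk$-subspaces.
\end{defi}

\begin{ex}
A filtered Lie algebra over $\bk$ is a Lie algebra with subspaces $\g=\cF_1\g\supset\cF_2\g\supset\cdots$ such that $[\cF_m\g,\cF_n\g]\subset\cF_{m+n}\g$. Its completion $\widehat\g=\varprojlim\g/\cF_n\g$ is pronilpotent, and $\g$ is called {\bf complete} if $\g=\widehat\g$. A linear map $R:\g\to\g$ is continuous if for every $n$ there is an $m$ with $R(\cF_m\g)\subset\cF_n\g$.
\end{ex}

\begin{ex}
With the discrete topology, every nilpotent Lie algebra over $\bk$ is pronilpotent. So is every Lie ring of $p$-power order and class less than $p$, with $\ell=p-1$.
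\end{ex}

A pronilpotent $\g$ is a topological group under $*$, and its closed subalgebras are subgroups. Congruence modulo a closed ideal $I$ is compatible with $*$, so
\begin{equation}\label{eq:cong}
a*(-b)\in I\iff a-b\in I.
\end{equation}
Let $C_n$ be the closure of $\g^n$. Every basic ideal contains some $C_n$, and
\begin{equation}\label{eq:central}
y*a\equiv a*y\equiv a+y\pmod{C_{n+1}},\quad\forall y\in C_n,\ a\in\g.
\end{equation}

\begin{defi}
A {\bf Rota-Baxter operator} on a Lie algebra $\g$ is a linear map $R$ with
\[
[Rx,Ry]=R[x,y]_R,\qquad\text{where }[x,y]_R=[Rx,y]+[x,Ry]+[x,y].
\]
A {\bf Rota-Baxter operator} on a group $G$ is a map $\fR$ with $\fR(g)\fR(h)=\fR(g\fR(g)h\fR(g)^{-1})$. Their {\bf graphs} are
\[
\Gamma(R)=\{(x+Rx,Rx)\mid x\in\g\},\qquad\Gamma(\fR)=\{(g\fR(g),\fR(g))\mid g\in G\}.
\]
\end{defi}

Put $\delta(a,b)=a-b$ on $\g\oplus\g$ and $\psi(a,b)=ab^{-1}$ on $G\times G$. The next lemma is well known \cite{STS,JSZ1,BGW}.

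\begin{lem}\label{lem:graph}
Taking graphs identifies Rota-Baxter operators on $\g$ with the subalgebras of $\g\oplus\g$ on which $\delta$ is bijective. It identifies Rota-Baxter operators on $G$ with the subgroups of $G\times G$ on which $\psi$ is bijective.
\end{lem}

\begin{proof}
The bracket of the points of $\Gamma(R)$ over $x$ and $y$ is $([x,y]_R+[Rx,Ry],[Rx,Ry])$. This gives the first claim. The product of the points of $\Gamma(\fR)$ over $g$ and $h$ has second component $\fR(g)\fR(h)$, and $\psi$ sends it to $g\fR(g)h\fR(g)^{-1}$. So the Rota-Baxter identity says that $\Gamma(\fR)$ is closed under products. It forces $\fR(1)=1$, and $h=\fR(g)^{-1}g^{-1}\fR(g)$ supplies inverses.
\end{proof}

Thus $\iota(u)=(u+Ru,Ru)$ is an isomorphism from the descendant Lie algebra $\g_R=(\g,[\cdot,\cdot]_R)$ onto $\Gamma(R)$.

\begin{defi}
Let $\g$ be pronilpotent, or locally nilpotent over $\bk$. A Rota-Baxter operator $\fR$ on $(\g,*)$ {\bf integrates} a Rota-Baxter operator $R$ on $\g$ if $\Gamma(\fR)=\Gamma(R)$.
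\end{defi}

By Lemma \ref{lem:graph}, $R$ is integrable if and only if $\Gamma(R)$ is a subgroup and the map
\[
W=\psi\circ\iota:\g\to\g,\qquad W(u)=(u+Ru)*(-Ru),
\]
is bijective. In that case $\fR=R\circ W^{-1}$. Whenever $\Gamma(R)$ is a subgroup, we transport its group law to $\g$ along $\iota$ and denote it by $\circ$. For nilpotent $\g$ this is the BCH product of $\g_R$. The group $(\g,\circ)$ acts on $\g$ by
\begin{equation}\label{eq:action}
u\cdot y=(u+Ru)*y*(-Ru).
\end{equation}
The inverse of $u$ is $-u$, and $W(u)=u\cdot0$.

\begin{ex}\label{ex:split}
If $\g$ is the vector space direct sum of subalgebras $\fa$ and $\fb$, then $R(a+b)=-b$ is a Rota-Baxter operator, called the {\bf splitting operator} of $(\fa,\fb)$. We have $\Gamma(R)=\fa\times\fb$ and $W(a+b)=a*b$.
\end{ex}

\section{Formal integration of continuous Rota-Baxter operators}\label{sec:int}

In this section, first we establish the correspondence between continuous operators on $\g$ and on $(\g,*)$. Then we express it through the Magnus expansion and the universal enveloping algebra.

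\begin{thm}\label{thm:main}
Let $\g$ be a pronilpotent Lie $\Lambda$-algebra.
\begin{itemize}
\item[(i)] Every continuous Rota-Baxter operator $R$ on $\g$ is integrated by a unique Rota-Baxter operator $\fR$ on $(\g,*)$, and $\fR$ is continuous.
\item[(ii)] Every continuous Rota-Baxter operator on $(\g,*)$ integrates a unique $\Lambda$-linear Rota-Baxter operator on $\g$, and the latter is continuous.
\item[(iii)] Let $(\g',R',\fR')$ be another such triple. A continuous map $\phi:\g\to\g'$ is a Lie algebra homomorphism with $\phi R=R'\phi$ if and only if it is a group homomorphism with $\phi\fR=\fR'\phi$.
\end{itemize}
\end{thm}

The proof rests on two propositions, one for each direction.

\begin{pro}\label{pro:W}
If $R$ is continuous, then $\Gamma(R)$ is a subgroup and $W$ is a homeomorphism.
\end{pro}

\begin{proof}
The subalgebra $\Gamma(R)$ is closed, hence a subgroup. The map $\iota$ is a homeomorphism onto it, so $(\g,\circ)$ is a topological group. By \eqref{eq:cong}, $W^{-1}(I)=I$ for every closed ideal $I$. For $I=0$ this says that the stabilizer of $0$ under \eqref{eq:action} is trivial. So $W$ is injective.

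Given $x\in\g$, put $y_1=x$ and $y_{n+1}=(-y_n)\cdot y_n$. If $y_n\in C_n$, then by \eqref{eq:central},
\[
y_{n+1}=(-y_n-Ry_n)*y_n*Ry_n\equiv(-y_n-Ry_n)*(y_n+Ry_n)=0\pmod{C_{n+1}}.
\]
Hence $y_n\in C_n$ for all $n$, and $y_n\to0$. By continuity $\iota(y_n)\to0$, so the product $\iota(y_1)*\iota(y_2)*\cdots$ converges to a point $\iota(u)$ of $\Gamma(R)$. Passing to the limit in $x=(y_1\circ\cdots\circ y_n)\cdot y_{n+1}$ gives $x=W(u)$.

Finally, $W$ is continuous, and $W(u\circ I)=u\cdot I=W(u)+I$ for every basic ideal $I$. The sets $u\circ I$ form a base of neighborhoods of $u$, so $W$ is open.
\end{proof}

\begin{pro}\label{pro:back}
If $\fR$ is a continuous Rota-Baxter operator on $(\g,*)$, then $\Gamma(\fR)=\Gamma(R)$ for a continuous Rota-Baxter operator $R$ on $\g$.
\end{pro}

\begin{proof}
Let $\theta(g)=(g*\fR(g),\fR(g))$, and let $H=\theta(\g)=\Gamma(\fR)$. It is a closed subgroup. By \eqref{eq:cong}, for every closed ideal $I$ we have
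\begin{equation}\label{eq:HI}
\theta(I)=\{h\in H\mid\delta(h)\in I\},
\end{equation}
and this set is a subgroup. Put $H_n=\theta(C_n)$. For $h=(a,b)$ and $h'$ in $H_n$, \eqref{eq:central} gives
\[
\psi(h*h')=a*\psi(h')*(-b)\equiv\psi(h)+\psi(h')\pmod{C_{n+1}}.
\]
Thus $H_n/H_{n+1}\cong C_n/C_{n+1}$, and this group is $p$-divisible for every prime $p\le\ell$.

Let $\overline H$ be the image of $H$ in $\g/I\oplus\g/I$, where $I$ is a basic ideal. Since $\theta$ is continuous and $\theta(0)=0$, the image of $H_n$ is trivial for large $n$. So the nilpotent group $\overline H$ is generated by $p$-th powers. Its lower central factors are quotients of tensor powers of its abelianization, so they are $p$-divisible. By induction on the class, every element of $\overline H$ is a $p$-th power in $\overline H$. Hence $\overline H$ is stable under division by $p$, and it is a subalgebra by Proposition \ref{pro:ML}. As $H$ is closed, $H$ is a subalgebra.

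By \eqref{eq:HI} with $I=0$, the map $\delta$ is injective on $H$. Given $x\in\g$, put $y_1=x$ and $y_{n+1}=y_n-\delta\theta(y_n)$. Then $y_n\in C_n$ by \eqref{eq:central}. So $\sum_n\theta(y_n)$ converges in $H$, and $\delta$ sends the sum to $x$. By Lemma \ref{lem:graph}, $H=\Gamma(R)$ for a Rota-Baxter operator $R$. Taking second components in \eqref{eq:HI} gives $R(I)=\fR(I)$ for every basic ideal $I$. Therefore $R$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An operator is determined by its graph, so (i) and (ii) follow from Propositions \ref{pro:W} and \ref{pro:back}. Applying Proposition \ref{pro:ML} to the nilpotent quotients, we see that continuous Lie algebra homomorphisms and continuous group homomorphisms coincide. For such a map $\phi$, each of the two equalities in (iii) says that $\phi\times\phi$ sends the first graph into the second.
\end{proof}

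If $\g$ is an algebra over $\bk$, then $R$ is $\bk$-linear exactly when $\Gamma(\fR)$ is stable under scalars. In the discrete case no hypothesis on the operators remains.

\begin{cor}
Let $G$ be a uniquely divisible nilpotent group, or a finite $p$-group of class less than $p$. Then the Rota-Baxter operators on $G$ correspond bijectively to the Rota-Baxter operators on its Lie ring.
\end{cor}

\begin{ex}\label{ex:n4}
Let $\g$ be the Lie algebra of strictly upper triangular $4\times4$ matrices over $\bk$. It is the direct sum of the subalgebras
\[
\fa=\mathrm{span}\{e_{24},\,e_{34},\,e_{14}+e_{23}\},\qquad\fb=\mathrm{span}\{e_{12},\,e_{13},\,e_{23}\}.
\]
The splitting operator satisfies $R(e_{14})=e_{23}$. Suppose that a filtration satisfies \eqref{eq:pres} and $e_{14}\in\cF_n\g$. Then $e_{23}\in\cF_n\g$, and so $e_{14}=[[e_{12},e_{23}],e_{34}]\in\cF_{n+2}\g$. Hence $e_{14}\in\bigcap_n\cF_n\g$. Thus no filtration makes $(\g,R)$ a complete Rota-Baxter Lie algebra in the sense of \cite{GKST}, whereas Theorem \ref{thm:main} applies.
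\end{ex}

From now on, Lie algebras and operators are over $\bk$. For any Rota-Baxter Lie algebra $(\g,R)$, the coefficientwise extension of $R$ to the complete Lie algebra $t\g[[t]]$ is continuous. So we can define $\Omega_n(x)\in\g$ by
\begin{equation}\label{eq:Omega}
W^{-1}(tx)=\sum_{n\ge1}t^n\Omega_n(x).
\end{equation}
The map $\Omega_n$ is a homogeneous polynomial of degree $n$. The descendant product on $U(\g)$ satisfies $u\star h=(u+Ru)h-hRu$ for $u\in\g$. Hence
\begin{equation}\label{eq:expstar}
\exp_\star(u)=\exp(u+Ru)\exp(-Ru)=\exp(W(u))
\end{equation}
for $u\in t\g[[t]]$. So \eqref{eq:Omega} equals $\log_\star\exp(tx)$, which is the {\bf post-Lie Magnus expansion} of \cite{EMM,GKST}.

\begin{pro}\label{pro:conv}
Let $R$ be a continuous Rota-Baxter operator on a pronilpotent Lie algebra $\g$. Then $\Omega(x)=\sum_n\Omega_n(x)$ converges for every $x\in\g$, and $\fR=R\circ\Omega$.
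\end{pro}

\begin{proof}
Consider the Lie algebra of series $\sum_{n\ge1}t^nx_n$ with $x_n\to0$ in $\g$. It is pronilpotent, a basic ideal being the set of series with all coefficients in a basic ideal of $\g$, and $R$ acts on it continuously. By Proposition \ref{pro:W}, it contains an element $\omega$ with $W(\omega)=tx$. Each coefficient of $W(\omega)$ involves only finitely many BCH terms, so this equality also holds in $t\g[[t]]$. Hence $\omega$ is the series \eqref{eq:Omega}, and $\Omega_n(x)\to0$. Evaluation at $t=1$ is a continuous homomorphism commuting with $R$. It gives $W(\Omega(x))=x$.
\end{proof}

Now let $(\g,\cF_\bullet\g)$ be a filtered Lie algebra. For $n\ge1$, let $\cF_nU(\g)$ be the span of the products $x_1\cdots x_j$ with $x_i\in\cF_{n_i}\g$ and $\sum n_i\ge n$. By \cite{Gon}, every Rota-Baxter operator $R$ on $\g$ extends to a linear map $\cR$ on $U(\g)$ with
\begin{equation}\label{eq:Gon}
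\cR(1)=1,\qquad\cR(xh)=R(x)\cR(h)-\cR([Rx,h]),\quad\forall x\in\g,\ h\in U(\g).
\end{equation}
Here and in the next section we use the nondecreasing function
\begin{equation}\label{eq:w}
w(n)=1+\lceil\log_2n\rceil,\qquad\text{which satisfies}\quad w(m+n)\le w(n)+1\ \text{ for }m\le n.
\end{equation}
The next theorem gives the exact range of the construction in \cite{GKST}.

\begin{thm}\label{thm:hopf}
Let $R$ be a Rota-Baxter operator on a filtered Lie algebra $\g$. Then $\cR$ is continuous if and only if $R$ is continuous. In this case, the operator on $(\widehat\g,*)$ which integrates $\widehat R$ is
\[
\fR(x)=\log\big(\widehat\cR(\exp x)\big)=\sum_{n\ge1}\widehat R\,\Omega_n(x),\quad\forall x\in\widehat\g.
\]
\end{thm}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem, applied to $\g/\cF_n\g$ with a basis adapted to the filtration, gives $\cF_nU(\g)\cap\g=\cF_n\g$. So continuity of $\cR$ implies continuity of $R$.

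For the converse, put $\cE_n=\cF_{w(n)}\g$. Then $\cF_n\g\subset\cE_n$, and by \eqref{eq:w},
\begin{equation}\label{eq:E}
[\g,\cE_n]\subset\cE_{m+n}\quad\text{for }m\le n.
\end{equation}
In particular, $[\cE_m,\cE_n]\subset\cE_{m+n}$ for all $m,n$. Let $J_n$ be the span of the products $R(x_1)\cdots R(x_j)$ with $x_i\in\cE_{n_i}$ and $\sum n_i\ge n$. We claim that
\[
\cR(x_1\cdots x_j)\in J_{n_1+\dots+n_j}\quad\text{whenever }x_i\in\cE_{n_i}.
\]
This is clear for $j=1$, and we use induction on $j$. Exchanging two adjacent factors changes $x_1\cdots x_j$ by a shorter product with the same sum of indices. So we may assume that $n_1$ is the smallest index. By \eqref{eq:Gon},
\[
\cR(x_1\cdots x_j)=R(x_1)\cR(x_2\cdots x_j)-\sum_{i=2}^j\cR(x_2\cdots[Rx_1,x_i]\cdots x_j).
\]
By \eqref{eq:E} we have $[Rx_1,x_i]\in\cE_{n_1+n_i}$, and the claim follows from the induction hypothesis. Thus $\cR(\cF_nU(\g))\subset J_n$.

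Let $R$ be continuous. Given $r$, choose $m$ with $R(\cE_m)\subset\cF_r\g$. If $\sum_{i=1}^jn_i\ge rm$, then $j\ge r$ or some $n_i\ge m$. Hence $J_{rm}\subset\cF_rU(\g)$, and $\cR$ is continuous.

By continuity, \eqref{eq:Gon} gives $\widehat\cR(u\star h)=\widehat R(u)\widehat\cR(h)$ for $u\in\widehat\g$ and $h\in\widehat U(\g)$, where $u\star h=(u+\widehat Ru)h-h\widehat Ru$. Formula \eqref{eq:expstar} also holds for $u\in\widehat\g$. Therefore $\widehat\cR(\exp W(u))=\exp(\widehat Ru)$. Taking $u=W^{-1}(x)$ gives the first formula. The second is Proposition \ref{pro:conv}.
\end{proof}

\section{The Magnus expansion of a nilpotent Rota-Baxter Lie algebra}\label{sec:deg}

In this section, we show that the Magnus expansion on a nilpotent Lie algebra is a polynomial, and we determine its largest possible degree. Recall the number $d(c)$ from \eqref{eq:d}.

\begin{thm}\label{thm:degree}
Let $c\ge1$.
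\begin{itemize}
\item[(i)] Let $R$ be any Rota-Baxter operator on a Lie algebra $\g$ with $\g^{c+1}=0$. Then $\Omega_n=0$ for all $n>d(c)$, and $R$ is integrated by
\[
\fR(x)=\sum_{n=1}^{d(c)}R\,\Omega_n(x).
\]
\item[(ii)] There are a finite-dimensional Lie algebra $\g$ with $\g^{c+1}=0$, a splitting operator $R$ on $\g$ and an element $x\in\g$ such that $R\,\Omega_{d(c)}(x)\ne0$.
\end{itemize}
\end{thm}

We write $z/(e^z-1)=\sum_jB_jz^j/j!$. The Bernoulli number $B_j$ vanishes exactly for odd $j\ge3$, and this accounts for the two cases in \eqref{eq:d}. For the upper bound we need two lemmas.

\begin{lem}\label{lem:bracket}
Every iterated $[\cdot,\cdot]_R$-bracket of $j$ elements of $\g^m$ lies in $\g^{m+j-1}$.
\end{lem}

\begin{proof}
Let $\beta$ be a multilinear Lie monomial, and let $\beta_R$ denote its value in $\g_R$. Since $\iota$ is a homomorphism,
\[
\beta_R(u_1,\dots,u_j)=\beta(u_1+Ru_1,\dots,u_j+Ru_j)-\beta(Ru_1,\dots,Ru_j).
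\]
After expansion, every remaining bracket has some $u_i$ among its $j$ entries.
\end{proof}

\begin{lem}\label{lem:product}
Let $\g^{c+1}=0$ and $N=2^{c-1}$. For every $x\in\g$ there are $z_n\in\g^{w(n)}$ such that
\begin{equation}\label{eq:product}
W^{-1}(tx)=(tz_1)\circ(t^2z_2)\circ\cdots\circ(t^Nz_N)\quad\text{in }t\g[t].
\end{equation}
\end{lem}

\begin{proof}
Put $S_n=\sum_{m\ge n}t^m\g^{w(m)}$. By \eqref{eq:w}, we have $[t^n\g,S_n]\subset S_{n+1}$ and $[S_n,S_n]\subset S_{n+1}$. Let $y\in S_n$, and let $u=t^nz_n$ be its term of degree $n$. Then $S_n+\bk\,Ru$ is a subalgebra whose derived algebra lies in $S_{n+1}$. Hence
\[
(-u)\cdot y=(-u-Ru)*y*Ru\equiv y-u\equiv0\pmod{S_{n+1}}.
\]
Start with $y=tx\in S_1$ and repeat this step. Since $w(N+1)=c+1$, we have $S_{N+1}=0$. So after $N$ steps we reach $0$, which is \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree} (i)]
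By Proposition \ref{pro:conv}, it suffices to bound the degree of \eqref{eq:product} in $t$. Expand it by the BCH formula of $\g_R$. Consider a nonzero bracket with entries $t^{n_1}z_{n_1},\dots,t^{n_j}z_{n_j}$, where $n_1$ is the smallest index. Lemma \ref{lem:bracket} gives $w(n_1)+j-1\le c$. So $j\le c$ and $n_1\le2^{c-j}$, and the degree of the bracket is at most
\begin{equation}\label{eq:bound}
(j-1)N+2^{c-j}.
\end{equation}
This increases with $j$, so it is at most $(c-1)N+1$. This proves the assertion for odd $c$ and for $c=2$.

Let $c\ge4$ be even, so that $d(c)=(c-2)N+N/2+1$. The elements $z_n$ with $n>N/2$ lie in $\g^c$, so they commute in $\g_R$ by Lemma \ref{lem:bracket}. Therefore
\[
W^{-1}(tx)=X_1\circ\cdots\circ X_{N/2}\circ Z,\qquad X_n=t^nz_n,\quad Z=\sum_{N/2<n\le N}t^nz_n.
\]
Expand this product in the variables $X_1,\dots,X_{N/2},Z$. By \eqref{eq:bound}, brackets with fewer than $c$ entries have degree at most $(c-2)N+2\le d(c)$. A nonzero bracket with $c$ entries must contain $X_1$. If it has a second entry different from $Z$, its degree is at most $1+N/2+(c-2)N=d(c)$. The remaining terms form the component of $X_1\circ Z$ of degree $1$ in $X_1$ and degree $c-1$ in $Z$. This component is $\pm\frac{B_{c-1}}{(c-1)!}(\ad Z)^{c-1}X_1$, with $\ad$ taken in $\g_R$. It vanishes because $B_{c-1}=0$.
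\end{proof}

The examples for (ii) come from pre-Lie algebras. Recall that an algebra $(P,\tr)$ is {\bf pre-Lie} if its left multiplications satisfy $[L_a,L_b]=L_{[a,b]}$, where $[a,b]=a\tr b-b\tr a$. Put $P^1=P$ and $P^{i+1}=P\tr P^i$. Following \cite{AG}, let
\[
W_P(v)=\frac{e^{L_v}-1}{L_v}\,v.
\]
This map is a bijection of $tP[[t]]$, and $W_P^{-1}(tx)$ is the pre-Lie Magnus expansion of $x\in P$.

\begin{lem}\label{lem:embed}
Let $P$ be a pre-Lie algebra with $P^{c+1}=0$. Then $P$ is a subspace of a Lie algebra $\g$ with $\g^{c+1}=0$ and with a splitting operator $R$, such that $R$ is injective on $P$ and $W|_P=W_P$. The same equality holds on $tP[[t]]$. If $P$ is finite-dimensional, so is $\g$.
\end{lem}

\begin{proof}
Let $\fn=\{\nu\in\mathrm{End}(P)\mid\nu(P^i)\subset P^{i+1}\text{ for all }i\}$. Let $\g=P\rtimes\fn$ be the Lie algebra of matrices $\left(\begin{smallmatrix}\nu&v\\0&0\end{smallmatrix}\right)$ acting on $P\oplus\bk$. These matrices are strictly triangular for a flag of length $c+1$, so $\g^{c+1}=0$. By the pre-Lie identity, $\fb=\{v-L_v\mid v\in P\}$ is a subalgebra, and it is complementary to $\fn$. The splitting operator of $(\fn,\fb)$ satisfies $Rv=L_v-v$ for $v\in P$. Finally, $W(v)=L_v*(v-L_v)$, and
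\[
\exp\begin{pmatrix}L_v&0\\0&0\end{pmatrix}\exp\begin{pmatrix}-L_v&v\\0&0\end{pmatrix}=\begin{pmatrix}1&W_P(v)\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tower}
Let $m\ge1$ and $M=2^{m-1}$. Let $\fh$ be the Heisenberg Lie algebra with basis $\hp,\hq,\hr$, where $[\hq,\hp]=M\hr$ and $\hr$ is central. There is a pre-Lie algebra $T$ with basis $e_1,\dots,e_{3M}$ such that, with $e_n=0$ for $n>3M$,
\begin{itemize}
\item[(a)] $T^{m+2}=0$ and $e_n\tr e_1=e_{n+1}$ for all $n$;
\item[(b)] the linear map $\pi:T\to\fh$ which sends $e_M,e_{2M},e_{3M}$ to $\hp,\hq,\hr$ and the other basis vectors to $0$ is a Lie algebra homomorphism.
\end{itemize}
\end{lem}

\begin{proof}
We first note a way to modify a pre-Lie product. Let $\partial$ be a derivation, and let $\mu$ be a linear form which vanishes on commutators and on the image of $\partial$. Then $a\tr b+\mu(a)\partial b$ is again pre-Lie. Indeed, $[\partial,L_b]=L_{\partial b}$, so
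\[
[L_a+\mu(a)\partial,\,L_b+\mu(b)\partial]=L_y,\qquad y=[a,b]+\mu(a)\partial b-\mu(b)\partial a.
\]
Here $y$ is the new commutator of $a$ and $b$, and $\mu(y)=0$.

Suppose we have a pre-Lie algebra $V$ with basis $e_1,\dots,e_M$ and the following properties, in which $e_n=0$ for $n>M$:
\begin{itemize}
\item[$(*_m)$] $V^{m+1}=0$, $\ e_i\tr e_j\in\bk e_{i+j}$, $\ e_n\tr e_1=e_{n+1}$, and the coefficient $\lambda$ of $e_M$ vanishes on commutators.
\end{itemize}
For $m=1$ we take $V=\bk e_1$ with the zero product. The map $De_j=je_j$ is a derivation of $V$, it preserves every $V^i$, and $\lambda D=M\lambda$.

Let $T=V\otimes\bk[\epsilon,\eta]/(\epsilon,\eta)^2$, and write $a=a_0+\epsilon a_1+\eta a_2$. Modify the product of $T$ using $\partial=\epsilon D$ and $\mu(a)=\lambda(a_0)$. For the resulting product, $\eta D$ is still a derivation. The form $a\mapsto\lambda(a_1)$ vanishes on its image, and also on the new commutators, because $\lambda(a_0)\lambda(Db_0)$ is symmetric in $a$ and $b$. So we can modify the product a second time. We obtain the pre-Lie product
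\begin{align*}
a\tr b=a_0\tr b_0&+\epsilon\big(a_0\tr b_1+a_1\tr b_0+\lambda(a_0)Db_0\big)\\
&+\eta\big(a_0\tr b_2+a_2\tr b_0+\lambda(a_1)Db_0\big).
\end{align*}
In $T$, put $e_{M+j}=\epsilon e_j$ and $e_{2M+j}=\eta e_j$ for $1\le j\le M$. The formula shows that $e_i\tr e_j\in\bk e_{i+j}$ and $e_n\tr e_1=e_{n+1}$. By induction on $i$, it also gives $T^i\subset V^i+\epsilon V^{i-1}+\eta V^{i-1}$, where $V^0=V$. Hence $T^{m+2}=0$, which proves (a). Moreover,
\[
\lambda([a,b]_0)=\lambda([a,b]_1)=0,\qquad\lambda([a,b]_2)=M\big(\lambda(a_1)\lambda(b_0)-\lambda(b_1)\lambda(a_0)\big),
\]
which proves (b). Finally, $\eta V$ is an ideal of $T$, and $T/\eta V$ satisfies $(*_{m+1})$. So the construction works for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree} (ii)]
For $c=1$, take $\g=\bk$ and $R=-\mathrm{id}$. Let $c\ge2$, and take $T$ and $\pi$ from Lemma \ref{lem:tower} with $m=c-1$ and $M=2^{c-2}$. Put $\omega(t)=W_T^{-1}(te_1)$ and $\rho(t)=\pi(\omega(t))$.

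We first compute $\rho$. The map $v\mapsto v+L_v$ is a Lie algebra homomorphism from $T$ to $T\rtimes\mathrm{End}(T)$. The affine transformation $g(t)=\exp(\omega+L_\omega)$ sends $0$ to $W_T(\omega)=te_1$. The formula for the derivative of the exponential gives
\[
g'g^{-1}=\xi+L_\xi,\qquad\xi=\sum_{j\ge0}\frac{(\ad\omega)^j}{(j+1)!}\,\omega'.
\]
Differentiating $g(t)(0)=te_1$, we get $\xi+t\,\xi\tr e_1=e_1$. By Lemma \ref{lem:tower} (a), it follows that $\xi=\sum_n(-t)^{n-1}e_n$. Now apply $\pi$ and put $s=(-t)^M$. Then
\[
\rho'+\tfrac12[\rho,\rho']=(-t)^{M-1}(\hp+s\hq+s^2\hr),\qquad\rho(0)=0.
\]
Solving successively for the coefficients of $\hp,\hq,\hr$, we find
\begin{equation}\label{eq:rho}
\rho=-\frac1M\Big(s\,\hp+\frac{s^2}2\,\hq+\frac{s^3}4\,\hr\Big).
\end{equation}

Grade $U(\fh)$ by $\deg\hp=\deg\hq=1$ and $\deg\hr=2$. Let $Q$ be its quotient by all components of degree at least $c$. The space $P=T\oplus Q$ with the product
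\[
(a+u)\tr(b+v)=a\tr b+\pi(a)v,\qquad a,b\in T,\ u,v\in Q,
\]
is a finite-dimensional pre-Lie algebra by Lemma \ref{lem:tower} (b), and $P^{c+1}=0$. We have $W_P(a+u)=W_T(a)+\frac{e^{\pi(a)}-1}{\pi(a)}u$. So for $x=e_1+1_Q$,
\[
W_P^{-1}(tx)=\omega(t)+t\sum_{j\ge0}\frac{B_j}{j!}\rho^j,
\]
where the sum is taken in $Q[t]$.

Expand $\rho^j$ using \eqref{eq:rho}. A word of degree $e\le c-1$ with $i$ letters $\hp$ and $l$ letters $\hr$ carries the power $s^{2e-i-l}$. So the only word carrying $s^{2c-2}$ is $\hq^{c-1}$, and its coefficient is a nonzero multiple of $B_{c-1}$. If $c$ is odd or $c=2$, this gives a nonzero term of degree $(2c-2)M+1=d(c)$ in $t$.

Let $c\ge4$ be even. The words carrying $s^{2c-3}$ have $e=c-1$ and $i+l=1$. Those with $i=1$ have $c-1$ letters, so they do not contribute, because $B_{c-1}=0$. Those with $l=1$ have $c-2$ letters and are all equal to $\hq^{c-3}\hr$. They contribute a nonzero multiple of $(c-2)B_{c-2}\,\hq^{c-3}\hr$, which is nonzero in $Q$ by the Poincar\'e--Birkhoff--Witt theorem. This gives a nonzero term of degree $(2c-3)M+1=d(c)$ in $t$.

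In both cases, in the Lie algebra $\g$ of Lemma \ref{lem:embed}, $\Omega_{d(c)}(x)$ is a nonzero element of $P$. Since $R$ is injective on $P$, we conclude that $R\,\Omega_{d(c)}(x)\ne0$.
\end{proof}

Lemma \ref{lem:embed} and the preceding proof also settle the pre-Lie case.

\begin{cor}
In a pre-Lie algebra $P$ with $P^{c+1}=0$, the pre-Lie Magnus expansion has no terms of degree greater than $d(c)$. This bound is optimal for every $c$.
\end{cor}

\begin{ex}
Let $\g^3=0$. In Lemma \ref{lem:product} we have $z_1=x$ and $z_2=-\frac12[Rx,x]$. Hence every Rota-Baxter operator on $\g$ is integrated by
\[
\fR(x)=Rx-\tfrac12R[Rx,x]+\tfrac14R\big[R[Rx,x],x\big].
\]
If $R(\g^2)\subset\g^2$, the last term vanishes and we recover \cite[Proposition 4.15]{GKST}. By Theorem \ref{thm:degree} (ii), it cannot be omitted in general.
\end{ex}

\section{Non-integrable Rota-Baxter operators}\label{sec:non}

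In this section, we show that neither continuity nor completeness can be omitted from Theorem \ref{thm:main}. The counterexamples do not depend on our particular definition of integration. If $[Rx,x]=0$, then $W(x)=x$. So an operator $\fR$ which integrates $R$ satisfies
\begin{equation}\label{eq:weak}
\fR(x)=R(x)\quad\text{whenever }[Rx,x]=0;
\end{equation}
compare \cite[Proposition 4.19]{GKST}. We will show that even \eqref{eq:weak} can be impossible. For the splitting operator of $(\fa,\fb)$, it says in particular that $\fR(a)=0$ for $a\in\fa$ and $\fR(b)=-b$ for $b\in\fb$. Since $\Gamma(\fR)$ is a subgroup, this implies $\fa\times\fb\subset\Gamma(\fR)$.

\begin{ex}\label{ex:meta}
Let $\fm=\bk\tau\ltimes\bk[[s]]$, where $\bk[[s]]$ is an abelian ideal and $[\tau,f]=sf$. It is complete for the filtration $\cF_n\fm=s^{n-1}\bk[[s]]$, $n\ge2$. Let $\fa=\bk\tau+\bk[s]$, and let $\fb$ be a linear complement of $\bk[s]$ in $\bk[[s]]$ which contains the series $e^s$. Both are subalgebras. Let $R$ be the splitting operator of $(\fa,\fb)$, and suppose that a Rota-Baxter operator $\fR$ on $(\fm,*)$ satisfies \eqref{eq:weak}. Then $\Gamma(\fR)$ contains $(\tau,0)$ and $(1,0)$. So it contains $(\tau*1*(-\tau),0)=(e^s,0)$, and $\fR(e^s)=0$. But $e^s\in\fb$ gives $\fR(e^s)=-e^s$, a contradiction.
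\end{ex}

\begin{thm}\label{thm:variety}
Let $\mathcal V$ be a variety of Lie algebras over $\bk$. Every Rota-Baxter operator on every complete Lie algebra in $\mathcal V$ is integrable if and only if $\mathcal V$ is nilpotent.
\end{thm}

\begin{proof}
The group law of a nilpotent Lie algebra does not depend on the topology. So if $\mathcal V$ is nilpotent, we may apply Theorem \ref{thm:main} with the discrete topology.

Conversely, suppose that all these operators are integrable. Then $\fm\notin\mathcal V$ by Example \ref{ex:meta}. In characteristic zero a variety is defined by multilinear identities, so some multilinear identity $f(x_1,\dots,x_n)=0$ of $\mathcal V$ fails in $\fm$. We may assume $n\ge2$. By multilinearity it fails at arguments from $\{\tau\}\cup\bk[[s]]$. Exactly one of these arguments lies in $\bk[[s]]$, since otherwise all brackets vanish. Replace the corresponding variable by $y$ and all the others by $x$. Then $f$ becomes $\kappa(\ad x)^{n-1}y$ with $\kappa\ne0$, so $\mathcal V$ satisfies an Engel identity. By Zelmanov's theorem \cite{Z}, a Lie algebra in characteristic zero with an Engel identity is nilpotent. Applying this to the free algebra of $\mathcal V$ of countable rank, we see that $\mathcal V$ is nilpotent.
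\end{proof}

The group $(\g,*)$ also exists, without any completion, when $\g$ is locally nilpotent. Recall that $\g$ is {\bf hypercentral} if its transfinite upper central series $(Z_\alpha)$ reaches $\g$. Such a Lie algebra is locally nilpotent.

\begin{pro}
Every Rota-Baxter operator on a hypercentral Lie algebra is integrable.
\end{pro}

\begin{proof}
The graph is a subgroup by Proposition \ref{pro:ML}, and $W$ is injective as in Proposition \ref{pro:W}. The computation made there shows that $y\in Z_{\alpha+1}$ implies $(-y)\cdot y\in Z_\alpha$. For $y\ne0$, the least $\beta$ with $y\in Z_\beta$ is a successor ordinal. Hence the sequence $y_1=x$, $y_{n+1}=(-y_n)\cdot y_n$ reaches $0$, and $W$ is surjective.
\end{proof}

This does not extend to all locally nilpotent Lie algebras.

\begin{thm}\label{thm:locnil}
There are a locally nilpotent graded Lie algebra $\g=\bigoplus_{n\ge1}\g_n$ and a splitting operator $R$ with $R(\g_n)\subset\g_n$ such that no Rota-Baxter operator on $(\g,*)$ satisfies \eqref{eq:weak}.
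\end{thm}

To prove this, we build $\g$ as a union of finite-dimensional algebras. We need two lemmas. Angle brackets denote generated subalgebras.

\begin{lem}\label{lem:free}
Let $\fa,\fb$ be subalgebras of a Lie algebra $\fd$ with $\fa\cap\fb=0$, and let $x\in\fd\setminus(\fa+\fb)$. In the free product $\ff$ of $\fd$ and $\bk u$, we have $\langle\fa,u\rangle\cap\langle\fb,u-x\rangle=0$.
\end{lem}

\begin{proof}
By the universal property, $\ff=\fd\ltimes\mathrm{Lie}(U(\fd)u)$. Here $U(\fd)u$ is a free module of rank one, and $\mathrm{Lie}(X)$ is the free Lie algebra on a vector space $X$. Then $\langle\fa,u\rangle=\fa\oplus\mathrm{Lie}(U(\fa)u)$, and similarly for $\fb$. The Poincar\'e--Birkhoff--Witt theorem gives $U(\fa)\cap U(\fb)=\bk$. Since $\mathrm{Lie}(X_1)\cap\mathrm{Lie}(X_2)=\mathrm{Lie}(X_1\cap X_2)$ for subspaces $X_1,X_2$, we get $\langle\fa,u\rangle\cap\langle\fb,u\rangle=\bk u$.

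Grade $\ff$ by the degree in $u$. The automorphism $\sigma$ which fixes $\fd$ and sends $u$ to $u-x$ does not change the top component of an element. Suppose that $0\ne y=\sigma(y')$ with $y\in\langle\fa,u\rangle$ and $y'\in\langle\fb,u\rangle$. The common top component of $y$ and $y'$ lies in $\bk u$. So $y=a+\kappa u$ and $y'=b+\kappa u$, with $a\in\fa$, $b\in\fb$ and $\kappa\ne0$. Then $\kappa x=b-a$, a contradiction.
\end{proof}

Let $\fd$ be a finite-dimensional positively graded Lie algebra, let $\fa,\fb$ be graded subalgebras with $\fa\cap\fb=0$, and let $g\in\fd$. We call $(\fd,\fa,\fb,g)$ {\bf obstructed} if there are a finite-dimensional module $Y$ on which $\fd$ acts by nilpotent operators, a vector $v\in Y$ and a form $\varphi\in Y^*$ such that
\begin{equation}\label{eq:obs}
\varphi(\fa Y)=0,\qquad\fb v=0,\qquad\varphi(v)=0,\qquad\varphi(e^gv)\ne0.
\end{equation}
In this case $g\notin\fa*\fb$, because $\varphi(e^ae^bv)=\varphi(v)=0$ for all $a\in\fa$ and $b\in\fb$.

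\begin{lem}\label{lem:step}
Let $(\fd,\fa,\fb,g)$ be obstructed, and let $x\in\fd$ be homogeneous. Then there is an obstructed quadruple $(\fd',\fa',\fb',g)$ with graded inclusions $\fd\subset\fd'$, $\fa\subset\fa'$, $\fb\subset\fb'$, such that $x\in\fa'+\fb'$.
\end{lem}

\begin{proof}
We may assume $x\notin\fa+\fb$. Replace $(Y,v,\varphi)$ by $(Y\otimes Y,v\otimes v,\varphi\otimes\varphi)$. This preserves \eqref{eq:obs}, and now also $\varphi(xv)=0$. By Engel's theorem there is a flag $Y=Y_0\supset\dots\supset Y_r=0$ with $\fd Y_j\subset Y_{j+1}$. Let $v\in Y_i\setminus Y_{i+1}$, and choose $\mu\in Y^*$ with $\mu(v)=1$ and $\mu(Y_{i+1})=0$.

Let $\ff$ be as in Lemma \ref{lem:free}, graded by $\deg u=\deg x$. Make $Y$ an $\ff$-module by putting $uy=\mu(y)\,xv$. Since $u$ maps $Y$ into $Y_{i+1}$ and kills $Y_{i+1}$, we have $\ff Y_j\subset Y_{j+1}$ for all $j$. Moreover, $\varphi(uY)=0$ and $(u-x)v=0$.

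The algebra $\ff$ is generated by finitely many homogeneous elements of positive degree, and brackets of length at least $r$ act on $Y$ as zero. So for large $n$, the ideal $\ff_{>n}$ of elements of degree greater than $n$ acts as zero and meets $\fd$ trivially. Let $\fd'=\ff/\ff_{>n}$, which is finite-dimensional. Let $\fa'$ and $\fb'$ be the images of $\langle\fa,u\rangle$ and $\langle\fb,u-x\rangle$. These two subalgebras are graded, so Lemma \ref{lem:free} gives $\fa'\cap\fb'=0$. Condition \eqref{eq:obs} holds for $\fa'$ and $\fb'$, and $x=u-(u-x)\in\fa'+\fb'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locnil}]
The quadruple $(\bk g,0,0,g)$ with $\deg g=1$ is obstructed: let $g$ act on $\bk^2$ by a nilpotent Jordan block. At each stage, apply Lemma \ref{lem:step} successively to the elements of a homogeneous basis of the current algebra. We obtain an increasing sequence of obstructed quadruples $(\fd^{(n)},\fa^{(n)},\fb^{(n)},g)$ with $\fd^{(n)}\subset\fa^{(n+1)}+\fb^{(n+1)}$. Let $\g,\fa,\fb$ be the unions. Then $\g$ is locally nilpotent, it is the direct sum of the graded subalgebras $\fa$ and $\fb$, and $g\notin\fa*\fb$. Let $R$ be the splitting operator of $(\fa,\fb)$.

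Suppose that $\fR$ satisfies \eqref{eq:weak}, and put $H=\Gamma(\fR)$. Then $\fa\times\fb\subset H$. In a locally nilpotent group, the elements having a positive power in a given subgroup form a subgroup \cite{Hall}. So $K=\{z\in\g\oplus\g\mid nz\in H\text{ for some }n\ge1\}$ is a divisible subgroup, and hence a $\mathbb Q$-subspace by Proposition \ref{pro:ML}. Like $H$, it meets the diagonal trivially. It contains $\fa\times\fb$, which is a complement of the diagonal. Hence $K=H=\fa\times\fb$. But then $g=(g*\fR(g))*(-\fR(g))\in\fa*\fb$, a contradiction.
\end{proof}

\begin{rmk}
The operator in Theorem \ref{thm:locnil} preserves the filtration by degree, so \cite{GKST} integrates it on $(\widehat\g,*)$. The resulting operator does not preserve the subgroup $(\g,*)$. Thus the completion is needed even when $\g$ is already a group under $*$.
\end{rmk}

\end{document}
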